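\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title{The Gelfand--Tsetlin base as a single hypergeometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the functions on $GL_n$ that represent the Gelfand--Tsetlin base vectors. We prove that they are given by one terminating $\Gamma$-series, with polynomial arguments and with parameters affine in the diagram, if and only if $n\le 5$. For every $n$ we write them as one explicit $\Gamma$-series in minors whose terms are divided by $\binom{n-1}{3}$ linear factors. The cubic order is optimal: a formula of this kind needs at least $n^3/24-O(n^2)$ such factors.

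Bibliography: 16 items.
\end{abstract}

\section{Introduction}

The base introduced by Gelfand and Tsetlin in 1950 \cite{GT} is usually described by the action of the generators of $\gl_n$ on it. If the representation is realized in functions on $GL_n$, each base vector becomes a polynomial in minors, and one can ask for this polynomial. For $n=3$ Baird and Biedenharn \cite{BB} expressed it through the Gauss hypergeometric function. In modern terms their answer is a $\Gamma$-series, that is, a sum of the terms $z^x/x!$ over a shifted lattice. Multiple sums for $n=4$ were studied in the physics literature, see \cite{Wu}. For general $n$ the vectors can be produced by lowering operators or extremal projectors, see \cite{Mol}.

The work closest to ours is that of Artamonov \cite{Art}. He attached a natural $\Gamma$-series to every diagram and observed that, starting from $n=4$, these series do not give the Gelfand--Tsetlin base. He then introduced the antisymmetrized Gelfand--Kapranov--Zelevinsky (A-GKZ) system and orthogonalized a base of its solutions. His main theorems present a Gelfand--Tsetlin vector as a linear combination of multiple series, with coefficients that are quotients of further multiple sums. The approach was later carried over to other Lie algebras \cite{Art2,Art3}. This leaves open whether some other lattice gives the vectors as a single $\Gamma$-series, as for $n=3$, and, if not, how close to a $\Gamma$-series one can get.

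We answer both questions. Theorem \ref{main} gives, for every $n$, one series for the normalized Gelfand--Tsetlin solution of the A-GKZ system. It differs from a $\Gamma$-series only by $\binom n3$ linear factors in the denominator. The coefficient of each term is an explicit product, and no orthogonalization is needed. For functions on the group, $\binom{n-1}3$ factors suffice (Corollary \ref{fun}), and for $n=3$ one recovers the formula of \cite{BB}.

The linear factors can be removed exactly when $n\le5$ for functions on the group, and exactly when $n\le4$ for solutions of the A-GKZ system (Theorem \ref{iff}). The formulas for small $n$ are given in Section \ref{small}. For $n\ge6$ no terminating $\Gamma$-series works, whatever the number of variables, the polynomial arguments and the normalization. This remains true if a polynomial weight is allowed and the formula is required only along one ray of diagrams in general position (Theorem \ref{no}).

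The obstruction is arithmetic. A $\Gamma$-series satisfies a congruence of Lucas type modulo every large prime, and in Section \ref{large} we construct an operator with integer coefficients that detects the failure of this congruence. In Section \ref{den} the same construction shows that the number of linear factors has to grow like $n^3$ (Theorem \ref{cubic}). We do not determine the constant in front of $n^3$; our bounds are $1/24$ and $1/6$.

\begin{remark}
Several ideas come from earlier work. The operators of Section \ref{low} adapt Dobrev's form \cite{Dob} of the singular vectors of Malikov, Feigin and Fuchs \cite{MFF}. Lemma \ref{pol} is a form of the branching kernel method, see \cite{HH}. Congruences were used as obstructions to constant term formulas by Bostan, Straub and Yurkevich \cite{BSY}. The index $\kappa$ in Section \ref{coll} is modelled on the grading of the diagram algebras that govern Gelfand--Tsetlin modules and seminormal forms \cite{Web,HM}. For denominators of seminormal vectors of symmetric groups see \cite{FLT}. Our proofs do not use the theorems of \cite{Art}.
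\end{remark}

\section{Preliminary facts}

We write $[u^b]F$ for the coefficient of $u^b$ in $F$, and $\doteq$ for equality up to a non-zero numerical factor. Also $(b)_d=b(b+1)\cdots(b+d-1)$ and $X^{(d)}=X^d/d!$, with $X^{(-1)}=0$. For a vector $x$ we put $x!=\prod x_j!$ and $|x|=\sum x_j$.

\subsection{The functional realization}

Let $a_X$ be the minor of $g=(g_{ij})\in GL_n$ with rows $1,\dots,|X|$ and columns $X$. Let $A_X$, $\emptyset\ne X\subset\{1,\dots,n\}$, be independent variables, extended skew-symmetrically to ordered sets of indices. The generator $E_{i,j}$ acts on $\CC[g]$ and on $\CC[A]$ as the derivation that replaces the column index $j$ by $i$.

Up to a power of the determinant, a highest weight is a partition $\lambda=(\lambda_1,\dots,\lambda_n)$. Put $\lambda_{n+1}=0$, and let $V_\lambda\subset\CC[A]$ be the irreducible module generated by
$$v_\lambda=\prod_{q=1}^nA_{1,\dots,q}^{\lambda_q-\lambda_{q+1}}.$$
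This is the space of solutions of the A-GKZ system used in \cite{Art}. The substitution $A_X\mapsto a_X$ maps $V_\lambda$ isomorphically onto the space of all functions that have degree $\lambda_q-\lambda_{q+1}$ in the minors of order $q$, for every $q$ \cite{Zh}. We identify the two spaces and write $F(A)$ or $F(a)$ when the difference matters.

\subsection{The Gelfand--Tsetlin base}

A \emph{diagram} is an array $\Lambda=(m_{i,k})_{1\le i\le k\le n}$ of non-negative integers with $m_{i,k+1}\ge m_{i,k}\ge m_{i+1,k+1}$. It is \emph{strict} if all these inequalities are strict. We denote the rows $k=n$ and $k=n-1$ by $\lambda$ and $\mu$, put $\mu_n=0$, and write $\bar\Lambda$ for the diagram without the row $\lambda$. Put
$$l_{i,k}=m_{i,k}-i,\qquad d_{i,k}=m_{i,k+1}-m_{i,k}.$$

The $\gl_{n-1}$-highest vector of weight $\mu$ in $V_\lambda$ is
$$w_\mu=\prod_{q=1}^{n-1}a_{1,\dots,q}^{\mu_q-\lambda_{q+1}}\prod_{q=1}^{n}a_{1,\dots,q-1,n}^{\lambda_q-\mu_q}.$$
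The Gelfand--Tsetlin vectors $G_\Lambda$ are defined by induction. For $n=1$ put $G_\Lambda=v_\lambda$. For $n>1$ let $G_\Lambda$ be the image of $G_{\bar\Lambda}$ under the $\gl_{n-1}$-homomorphism $V_\mu\to V_\lambda$ with $v_\mu\mapsto w_\mu$.

We use two standard facts, see \cite[Section 2]{Mol}. First, the coefficients of the Capelli determinant of $\gl_k$ lie in the ring $U_\ZZ$ generated by the $E_{i,j}$, and they act on $G_\Lambda$ by the coefficients of $\prod_i(u+l_{i,k})$. Second, $E_{k,k+1}G_\Lambda$ (respectively $E_{k+1,k}G_\Lambda$) is a combination of the vectors whose diagrams are obtained by raising (respectively lowering) one entry of row $k$ by $1$. Suppose that two diagrams differ only in $l_{i,k}$, which equals $l$ in one and $l-1$ in the other. By the Gelfand--Tsetlin formulas \cite[Theorem 2.3]{Mol}, the product of the two matrix elements joining them is
\begin{equation}\label{edge}
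-\frac{\prod_{t}(l-1-l_{t,k+1})\prod_t(l-l_{t,k-1})}{\prod_{t\ne i}(l-l_{t,k})(l-1-l_{t,k})}.
\end{equation}
This product does not depend on the normalization of the base.

For $F\in\CC[g]$ let $\lc_\Lambda(F)$ be the coefficient of $\prod g_{i,k+1}^{d_{i,k}}$ in the restriction of $F$ to upper unitriangular matrices.

\begin{lemma}\label{lead}
One has $\lc_\Lambda(G_\Lambda)=1$. Let $\Lambda'\ne\Lambda$ have the same top row and the same row sums as $\Lambda$, and let each row of $\Lambda'$ be lexicographically at most the corresponding row of $\Lambda$. Then $\lc_\Lambda(G_{\Lambda'})=0$.
\end{lemma}

\begin{proof}
A unitriangular matrix is the product of the matrices $\exp\sum_{i\le k}g_{i,k+1}E_{i,k+1}$ over $k=n-1,\dots,1$. Hence
$$\lc_\Lambda(F)=(\mathcal R_{n-1}\cdots\mathcal R_1F)(1),\qquad \mathcal R_k=\prod_{i\le k}E_{i,k+1}^{(d_{i,k})}.$$
Applying the commuting factors of $\mathcal R_{n-1}$ in the order $i=1,2,\dots$, we get $\mathcal R_{n-1}w_\mu=v_\lambda$. By induction $\mathcal R_{n-1}\cdots\mathcal R_1G_\Lambda=v_\lambda$, and $v_\lambda(1)=1$.

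Let row $k+1$ be the shortest row in which $\Lambda'$ differs from $\Lambda$. The vector $\mathcal R_k\cdots\mathcal R_1G_{\Lambda'}$ lies in an irreducible $\gl_{k+1}$-module whose highest weight is this row of $\Lambda'$. Its weight is the corresponding row of $\Lambda$, which is lexicographically larger. So the vector is zero.
\end{proof}

\subsection{$\Gamma$-series}\label{gam}

Let $M$ be an integer matrix whose columns $b_1,\dots,b_N$ lie in an open half-space bounded by a hyperplane through the origin. For an integer vector $\beta$ put
\begin{equation}\label{gs}
\mathcal F_\beta(z)=\sum_{x\in\ZZ^N_{\ge0},\ Mx=\beta}\frac{z^x}{x!}=[u^\beta]\,e^{f},\qquad f=\sum_jz_ju^{b_j}.
\end{equation}
This is the $\Gamma$-series of the shifted lattice $Mx=\beta$. The condition on $M$ says that the series terminates. It is \emph{homogeneous} if $(1,\dots,1)$ is a linear combination of the rows of $M$. If each term is multiplied by $\omega(x)$, where $\omega$ is a polynomial, the sum is denoted by $\mathcal F^\omega_\beta$. Applying $\omega(z_1\partial_{z_1},\dots,z_N\partial_{z_N})$ to \eqref{gs} gives
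\begin{equation}\label{wt}
\mathcal F^\omega_\beta(z)=[u^\beta]\,Qe^f,
\end{equation}
where $Q$ is a polynomial in the $z_ju^{b_j}$ that does not depend on $\beta$.

\begin{definition}\label{one}
The functions $G_\Lambda(a)$ are \emph{given by a $\Gamma$-series} if there are a matrix $M$, arguments $z_j\in\CC[g]$ and an affine map $\Lambda\mapsto\beta(\Lambda)$ such that $G_\Lambda(a)\doteq\mathcal F_{\beta(\Lambda)}(z)$ for all $\Lambda$. The factor may depend on $\Lambda$ in any way. The definition for $G_\Lambda(A)$ is the same with $z_j\in\CC[A]$.
\end{definition}

For polynomials $P_j$ in $u$ and integers $c_j\ge0$ one has
\begin{equation}\label{prod}
[u^b]\prod_jP_j^{c_j}\doteq[u^bs^c]\exp\sum_js_jP_j .
\end{equation}
So the left side is proportional to a homogeneous $\Gamma$-series with parameter $(b,c)$.

\subsection{The passage from $\gl_{n-1}$ to $\gl_n$}

\begin{lemma}\label{pol}
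Substitute $A_X=a_X+t_{|X|}a_{X,n}$ into $G_{\bar\Lambda}(A)$. Then
$$\prod_{q=1}^{n-1}\binom{\mu_q-\mu_{q+1}}{\lambda_{q+1}-\mu_{q+1}}\cdot G_\Lambda(a)=a_n^{\lambda_1-\mu_1}\Bigl[\prod_{q=1}^{n-1}t_q^{\lambda_{q+1}-\mu_{q+1}}\Bigr]G_{\bar\Lambda}(A).$$
In particular, if the $G_{\bar\Lambda}(A)$ for $\gl_{n-1}$ are given by a $\Gamma$-series, then so are the $G_\Lambda(a)$ for $\gl_n$.
\end{lemma}

\begin{proof}
The operation on the right commutes with $\gl_{n-1}$ and sends $v_\mu$ to the stated multiple of $w_\mu$. For the last claim, make the substitution in $f$, add the $t_q$ to the variables $u$, and write $a_n^d\doteq[u_0^d]e^{u_0a_n}$.
\end{proof}

\section{A series corresponding to a diagram}

In this section $n$ is arbitrary. We first write $G_\Lambda$ through simple root vectors and then expand the result.

\subsection{Lowering operators}\label{low}

Put $f_t=E_{t,t-1}$ and $e_t=E_{t-1,t}$. For $1\le i\le k<n$ and $d=d_{i,k}$ define
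\begin{align*}
Z_{i,k}&=\sum_{s_{i+1},\dots,s_k=0}^{d}\ \prod_{t=i+1}^k\frac{(-1)^{s_t}}{l_{i,k}-l_{t,k}+s_t}\\
&\qquad\qquad\times f_{i+1}^{(s_{i+1})}\cdots f_k^{(s_k)}\,f_{k+1}^{(d)}\,f_k^{(d-s_k)}\cdots f_{i+1}^{(d-s_{i+1})},\\
c_{i,k}&=\frac{d!\,\prod_{t=i+1}^k(l_{i,k}-l_{t,k})_{d+1}}{\prod_{t=i+1}^{k+1}(l_{i,k}-l_{t,k+1})_d}.
\end{align*}
All the linear factors here are positive integers.

\begin{lemma}\label{oper}
One has
$$G_\Lambda=\Bigl(\prod_{i,k}c_{i,k}\Bigr)\,Z_{1,1}\,(Z_{1,2}Z_{2,2})\cdots(Z_{1,n-1}\cdots Z_{n-1,n-1})\,v_\lambda .$$
\end{lemma}

\begin{proof}
Put $k=n-1$ and fix $i$. Let $\nu=(\lambda_1,\dots,\lambda_{i-1},\mu_i,\dots,\mu_k)$, and let $\nu^+$ be obtained from $\nu$ by replacing $\mu_i$ with $\lambda_i$. By the inductive definition of $G_\Lambda$, it suffices to prove $c_{i,k}Z_{i,k}w_{\nu^+}=w_\nu$.

{\bf 1.} We show that $e_tZ_{i,k}w_{\nu^+}=0$ for $t\le k$. For $t\le i$ the operator $e_t$ commutes with $Z_{i,k}$, so let $t>i$. Put $b_t=l_{i,k}-l_{t,k}$, $\sigma_t=b_t+s_t$ and $\sigma_i=0$. We use
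$$[e_t,f_t^{(a)}]=f_t^{(a-1)}(h_t-a+1),\qquad h_t=E_{t-1,t-1}-E_{t,t}.$$
Each summand contains two powers of $f_t$. The right one acts on a vector with $h_t=b_t-\sigma_{t-1}+d-1$, and the left one on a vector with $h_t=b_t-\sigma_{t-1}+2s_t-1$. Thus $e_t$ replaces the middle part $f_t^{(s_t)}Xf_t^{(d-s_t)}$ of the summand by
$$(\sigma_t-\sigma_{t-1})\,Y,\qquad Y=f_t^{(s_t-1)}Xf_t^{(d-s_t)}+f_t^{(s_t)}Xf_t^{(d-s_t-1)}.$$
The term $\sigma_t$ cancels the only denominator containing $s_t$, and then the alternating sum over $s_t$ telescopes to zero. The term $\sigma_{t-1}$ is present only for $t>i+1$. It cancels the denominator containing $s_{t-1}$, and the sum over $s_{t-1}$ gives $(-\operatorname{ad}f_{t-1})^dY/d!$. This is zero, because $Y$ has degree $d-1$ in $f_t$, $(\operatorname{ad}f_{t-1})^2f_t=0$, and $f_{t-1}$ commutes with $X$. Hence $Z_{i,k}w_{\nu^+}$ is a multiple of $w_\nu$.

{\bf 2.} We find the multiple. A summand with $s\ne0$ begins with a lowering generator of $\gl_k$, so it has no component along $w_\nu$. Therefore the multiple is $c/\prod b_t$, where $c$ is the coefficient of $w_\nu$ in $f_n^{(d)}\cdots f_{i+1}^{(d)}w_{\nu^+}$. In the opposite direction, since $w_\nu$ is $\gl_k$-highest,
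$$e_{i+1}^{(d)}\cdots e_n^{(d)}w_\nu=E_{i,n}^{(d)}w_\nu=w_{\nu^+}.$$
In both directions only one chain of diagrams contributes: the $i$-th entries of rows $i,\dots,k$ move in turn between $\lambda_i$ and $\mu_i$. So $c\cdot d!^{2(k-i+1)}$ is the product of the numbers \eqref{edge} along this chain. The factors with $t=i$, together with the signs, give $d!^{2(k-i)+1}$. For each fixed $l$ the other factors telescope over the rows. We obtain
$$c=\frac1{d!}\prod_{l=l_{i,k}+1}^{l_{i,k}+d}\frac{\prod_{t=i+1}^{n}(l-1-l_{t,n})}{\prod_{t=i+1}^k(l-l_{t,k})},$$
that is, $c/\prod b_t=1/c_{i,k}$.
\end{proof}

\begin{cor}\label{bounded}
The coefficients of $G_\Lambda$ are rational. If $p$ is a prime with $p^2>\lambda_1+n$, then the coefficients of $p^{n^3}G_\Lambda$ are $p$-integral.
\end{cor}

\begin{proof}
The divided powers $f_t^{(a)}$ preserve polynomials with integer coefficients. Each summand in Lemma \ref{oper} has $\binom n3$ linear denominators. The number $\prod c_{i,k}$ is an integer divided by the $\binom{n+1}3$ binomial coefficients $(l_{i,k}-l_{t,k+1})_d/d!$. The linear denominators and the upper entries of the binomial coefficients are less than $p^2$. So each of these factors is divisible by $p$ at most once.
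\end{proof}

\subsection{The lattice of paths}

All summands in Lemma \ref{oper} are products of powers of the same sequence of generators. We call the positions in this sequence \emph{places}. In $Z_{i,k}$, the places of $f_t^{(s_t)}$, $f_{k+1}^{(d)}$ and $f_t^{(d-s_t)}$ are denoted by $(i,t,k)_+$, $(i,k)$ and $(i,t,k)_-$.

\begin{definition}
A \emph{path} $\pi$ consists of a number $q(\pi)\in\{1,\dots,n\}$ and a set of places such that the generators at these places, applied from right to left, do not annihilate $A_{1,\dots,q(\pi)}$. The result is then a variable $A_{X(\pi)}$. Put $z_\pi=(-1)^{j}A_{X(\pi)}$, where $j$ is the number of places of $\pi$ with the subscript $+$.
\end{definition}

The paths depend only on $n$. For a vector $x=(x_\pi)$ and a place $P$, let $x\langle P\rangle$ be the sum of the $x_\pi$ over the paths containing $P$. To a diagram we attach the shifted lattice
\begin{equation}\label{lat}
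\begin{gathered}
\sum_{q(\pi)=q}x_\pi=\lambda_q-\lambda_{q+1},\qquad x\langle(i,k)\rangle=d_{i,k},\\
x\langle(i,t,k)_+\rangle+x\langle(i,t,k)_-\rangle=d_{i,k}.
\end{gathered}
\end{equation}
The first group of equations shows that it is homogeneous.

\begin{theorem}\label{main}
For every $n$ and every diagram $\Lambda$,
\begin{equation}\label{formula}
G_\Lambda(A)=C_\Lambda\sum_x\frac{z^x}{x!\prod\limits_{1\le i<t\le k<n}\bigl(l_{i,k}-l_{t,k}+x\langle(i,t,k)_+\rangle\bigr)},
\end{equation}
where $x$ runs over the non-negative integer solutions of \eqref{lat} and
$$C_\Lambda=\prod_{q=1}^n(\lambda_q-\lambda_{q+1})!\prod_{1\le i\le k<n}c_{i,k}.$$
\end{theorem}

\begin{proof}
At each place $P$ put $\exp(\tau_Pf_t)$ instead of the divided power of $f_t$, with a new variable $\tau_P$. These exponentials are ring automorphisms, and $f_t^2A_X=0$. So their product sends $v_\lambda$ to
$$\prod_q\Bigl(\sum_{q(\pi)=q}A_{X(\pi)}\prod_{P\in\pi}\tau_P\Bigr)^{\lambda_q-\lambda_{q+1}}.$$
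Expand by the multinomial theorem. The term with exponents $x$ contains $\tau_P$ to the power $x\langle P\rangle$. It remains to take the coefficients prescribed by Lemma \ref{oper}, where the index $s_t$ in $Z_{i,k}$ equals $x\langle(i,t,k)_+\rangle$.
\end{proof}

\begin{cor}\label{fun}
The function $G_\Lambda(a)$ equals an explicit quotient of factorials times a homogeneous $\Gamma$-series whose terms are divided by $\binom{n-1}3$ linear factors. Each argument is a minor taken with a sign.
\end{cor}

\begin{proof}
Apply Lemma \ref{pol} to formula \eqref{formula} for $\bar\Lambda$. Each argument $\pm A_X$ splits into $\pm a_X$ and $\pm a_{X,n}$, and its exponent splits as $x_\pi=x'_\pi+x''_\pi$. One adds the equations $\sum_{q(\pi)=q}x''_\pi=\lambda_{q+1}-\mu_{q+1}$, and the argument $a_n$ with the fixed exponent $\lambda_1-\mu_1$.
\end{proof}

For $n=3$ there are no linear factors and every minor occurs once. This is the series of Baird and Biedenharn.

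\section{The cases $n\le5$}\label{small}

Here we remove the linear factors for small $n$, at the cost of changing the lattice and allowing constant arguments. In this section $d_i=\lambda_i-\mu_i$ and $r_i=\mu_i-\lambda_{i+1}$.

\subsection{The case of $\gl_3$}

\begin{propos}\label{three}
Let $n=3$ and $T_0=A_1A_{23}-A_2A_{13}$. Then
\begin{align*}
G_\Lambda(A)\doteq A_{123}^{\lambda_3}\,[t^{d_{1,1}}\rho^{d_1}]\ &(A_1+tA_2)^{r_1}(A_{13}+tA_{23})^{d_2}\\
&\times(1+\rho A_3)^{\lambda_1-\mu_2+1}(A_{12}-\rho T_0)^{r_2}.
\end{align*}
\end{propos}

\begin{proof}
The dependence on $t$ is produced by $\exp(tE_{2,1})$, so we may take $d_{1,1}=0$. Put $h=A_{123}^{\lambda_3}A_1^{r_1}A_{13}^{d_2}$ and $e=r_1+d_2$. The right side is proportional to
$$h\sum_k\frac{(-T_0)^kA_3^{d_1-k}A_{12}^{r_2-k}}{k!\,(k+e+1)!\,(d_1-k)!\,(r_2-k)!}.$$
This is a non-zero $\gl_2$-highest vector of weight $\mu$. Among polynomials of these degrees, $V_\lambda$ is the kernel of $\partial_1\partial_{23}-\partial_2\partial_{13}+\partial_3\partial_{12}$, where $\partial_X=\partial/\partial A_X$. The first two terms of this operator send $hT_0^k$ to $k(k+e+1)hT_0^{k-1}$. So the whole operator annihilates the sum.
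\end{proof}

\subsection{The cases of $\gl_4$ and $\gl_5$}

Let $n=4$. Put $y_i=(-1)^iA_{\{1,2,3,4\}\setminus i}$ and $\bar y=(y_1,y_2,y_3,0)$. Let $\varepsilon_1,\dots,\varepsilon_4$ be the unit vectors. For vectors $u,u'$ put $A(u)=\sum_iu_iA_i$ and $A(u,u')=\sum_{i,j}u_iu'_jA_{ij}$. With auxiliary variables $\zeta,\theta,\rho,t_1,t_2$ define
\begin{gather*}
v=\varepsilon_4-\theta(1+\zeta)\bar y,\qquad v'=\varepsilon_4-\theta\bar y,\\
W(u,u')=A(u,u')-\rho\bigl(A(u)A(u',v')-A(u')A(u,v')\bigr),\\
\tilde A_i=A_i+t_1W(\varepsilon_i,v),\qquad \tilde A_{ij}=W(\varepsilon_i,\varepsilon_j)+t_2A_{ij4},\qquad \tilde A_{123}=1,
\end{gather*}
where $i,j\le3$. Finally, put
$$\mathcal L(F)=[\zeta^{\lambda_1-\mu_2+1}\theta^{r_3}]\ (1+\zeta)^{\lambda_1-\mu_3+2}(1+\theta y_4)^{\mu_1-\lambda_4+2}F.$$

\begin{propos}\label{four}
For $n=4$,
$$G_\Lambda(A)\doteq A_{1234}^{\lambda_4}\,\mathcal L\Bigl([\rho^{d_1}t_1^{d_2}t_2^{d_3}]\,(1+\rho A(v'))^{\lambda_1-\lambda_2+1}\,G_{\bar\Lambda}(\tilde A)\Bigr).$$
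\end{propos}

\begin{proof}
We may assume $\lambda_4=0$. Put
$$T=A_1y_1+A_2y_2+A_3y_3,\qquad U=A_{12}y_2+A_{13}y_3,$$
and $K=\mu_1-\mu_3+2$, $L=\mu_2-\mu_3+1$. Consider
$$\phi=\mathcal L\bigl(A_1^{r_1}A_{12}^{r_2}y_3^{d_3}A(v')^{d_1}A(\varepsilon_1,v)^{d_2}\bigr).$$
Since $A(v')=A_4-\theta T$ and $A(\varepsilon_1,v)=A_{14}-\theta(1+\zeta)U$, we have
$$\phi\doteq A_1^{r_1}A_{12}^{r_2}y_3^{d_3}\sum_{i,j}C(i,j)\frac{(-T)^iA_4^{d_1-i}}{i!\,(d_1-i)!}\,\frac{(-U)^jA_{14}^{d_2-j}}{j!\,(d_2-j)!}\,\frac{y_4^{r_3-i-j}}{(r_3-i-j)!},$$
where $C(i,j)=(K+d_1+j)!/\bigl((L+j)!\,(K+i+j)!\bigr)$. This is a $\gl_3$-highest vector of weight $\mu$.

Let $P$ be the $GL_4$-equivariant projection of the polynomials of bidegree $(\lambda_1-\lambda_2,\lambda_2-\lambda_3)$ in $A_i,A_{ij}$ onto $V'=V_{(\lambda_1-\lambda_3,\lambda_2-\lambda_3,0,0)}$. Its kernel consists of the relations between minors. We apply $P$ coefficientwise to polynomials in $y$. The coefficient of $y_3^{d_3}y_4^{r_3}$ in $\phi$ is a monomial, so $P\phi\ne0$.

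{\bf 1.} We show that $P\phi\in V_\lambda$. Let $E'_{i,j}$ be the part of $E_{i,j}$ that acts on the variables with one or two indices. Put
$$\mathcal E_j=\sum_iy_iE'_{i,j},\qquad \Omega=\sum_j\mathcal E_j\frac{\partial}{\partial y_j}.$$
On the tensor product of $V'$ with the polynomials of degree $\lambda_3$ in $y$, the quadratic Casimir operator equals $-2\Omega$ plus a constant. Its eigenvalue on the highest component $V_\lambda$ differs from those on the other components, and $\Omega v_\lambda=0$. As $\Omega$ commutes with $P$, it suffices to show that $\Omega\phi\equiv0$ modulo the relations $A_1A_{ib}-A_iA_{1b}+A_bA_{1i}$.

Regard $\phi$ as a function of $A_1,A_{12},A_4,A_{14},y_3,y_4,T,U$, and denote partial derivatives by subscripts. Put
\begin{gather*}
R=T+A_4y_4,\qquad S=U+A_{14}y_4,\\
\mathcal X=A_1\mathcal E_1+A_2\mathcal E_2+A_3\mathcal E_3,\qquad \mathcal Y=A_{12}\mathcal E_2+A_{13}\mathcal E_3.
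\end{gather*}
One has $\mathcal E_jA_b=\delta_{jb}R$ and $\mathcal E_jA_{1b}=\delta_{jb}S+\delta_{j1}\sum_iy_iA_{ib}$. Hence
$$\Omega\phi=(3R+\mathcal X)\phi_T+(2S+\mathcal Y)\phi_U+\mathcal E_3\phi_{y_3}+\mathcal E_4\phi_{y_4}.$$
The relations give $A_1\sum_iy_iA_{ib}\equiv RA_{1b}-SA_b$. So the four derivations, which annihilate the $y_i$, act as follows modulo the relations:
$$\begin{array}{c|cccccc}
&A_1&A_{12}&A_4&A_{14}&T&U\\\hline
\mathcal X&RA_1&RA_{12}&0&RA_{14}-SA_4&RT&RU\\
\mathcal Y&0&SA_{12}&0&0&RU&SU\\
\mathcal E_3&0&0&0&0&Ry_3&Sy_3\\
\mathcal E_4&0&0&R&S&0&0
\end{array}$$
Using the degrees of $\phi$ in $A_1$, $A_{12}$, $y_3$ and $(A_{14},U)$, we get
\begin{align*}
\Omega\phi\equiv{}&R\,\bigl(\phi_{A_4y_4}+(K+1+T\partial_T+U\partial_U)\phi_T\bigr)\\
&+S\,\bigl(\phi_{A_{14}y_4}+(L+1+U\partial_U)\phi_U-A_4\phi_{TA_{14}}\bigr).
\end{align*}
The two brackets vanish by the identities
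\begin{gather*}
C(i,j)=(K+1+i+j)\,C(i+1,j),\\
C(i,j)+(d_1-i)\,C(i+1,j)=(L+1+j)\,C(i,j+1).
\end{gather*}

{\bf 2.} We compute $P\phi$. Put $m=d_2+r_2$. Apply Proposition \ref{three} to the $\gl_3$-diagram with rows $(r_1+d_1+m,m,0)$, $(r_1+m,m)$, $(r_1+m)$. Its function on the group is $a_1^{r_1}a_3^{d_1}a_{12}^m$, and its polynomial in $A$ lies in $V'$. So
$$P(A_1^{r_1}A_3^{d_1}A_{12}^m)\doteq A_1^{r_1}[\rho^{d_1}](1+\rho A_3)^{\lambda_1-\lambda_2+1}(A_{12}-\rho T_0)^m.$$
By continuity, $P$ commutes with the substitution induced by any linear map of $\CC^4$. Take a map with $\varepsilon_1\mapsto\varepsilon_1$, $\varepsilon_2\mapsto v+s\varepsilon_2$, $\varepsilon_3\mapsto v'$, treating $y,\theta,\zeta,s$ as parameters. Extract the coefficient of $s^{r_2}$, multiply by $y_3^{d_3}$ and apply $\mathcal L$. This gives
$$P\phi\doteq\mathcal L\Bigl([\rho^{d_1}](1+\rho A(v'))^{\lambda_1-\lambda_2+1}A_1^{r_1}W(\varepsilon_1,v)^{d_2}W(\varepsilon_1,\varepsilon_2)^{r_2}A_{124}^{d_3}\Bigr).$$

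{\bf 3.} The expressions $y_4$, $A(v)$, $A(v')$, $A(v,v')$ are $\mathfrak{sl}_3$-invariant, and the $\tilde A_X$ transform under $\mathfrak{sl}_3$ as the $A_X$ do. So the operation applied to $G_{\bar\Lambda}$ in the statement commutes with $\mathfrak{sl}_3$. By Step 2 it sends $v_\mu$ to a non-zero multiple of $P\phi$. By Step 1 this is the $\gl_3$-highest vector of weight $\mu$ in $V_\lambda$. The claim follows from the definition of $G_\Lambda$.
\end{proof}

\begin{theorem}\label{yes}
The polynomials $G_\Lambda(A)$ for $n\le4$ and the functions $G_\Lambda(a)$ for $n\le5$ are given by a $\Gamma$-series.
\end{theorem}

\begin{proof}
For $n\le2$ the $G_\Lambda(A)$ are monomials. For $n=3$ use Proposition \ref{three}. For $n=4$ substitute it, with new auxiliary variables, into Proposition \ref{four}. In each case we get an expression \eqref{prod} in which the $P_j$ are fixed and $b,c$ are affine in $\Lambda$. Lemma \ref{pol} gives the statement about functions.
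\end{proof}

\section{The case $n\ge6$}\label{large}

We now compare the behaviour of Gelfand--Tsetlin vectors and of $\Gamma$-series modulo a large prime $p$.

\subsection{Collisions in a diagram}\label{coll}

Represent the entry $(i,k)$ of a diagram by a particle at the point $l_{i,k}+(k+1)/2$ of the line. The defining inequalities say that the particles of two adjacent rows strictly alternate.

\begin{definition}
A \emph{step} moves one particle of a row $k<n$ by $\pm1$. It is allowed only if, before the step, no other particle of this row is at the same point. The alternation need not be preserved. The step \emph{crosses} those particles of rows $k\pm1$ that lie at its midpoint. A \emph{collision} is a sequence of steps that starts from a diagram $\Lambda^0$ and ends with at least two particles of some row at one point. Its \emph{index} is
$$\kappa=\#\{\text{crossings}\}-\#\{\text{pairs of particles of one row that end at one point}\}.$$
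\end{definition}

\begin{lemma}\label{exist}
{\bf a)} For $n\ge6$, every diagram admits a collision of index $0$.

{\bf b)} For $n\ge4$, the zero diagram admits a collision of index
$$\kappa_n=\sum_{\substack{1\le k<n\\ n-k\ \mathrm{odd}}}\Bigl\lfloor\frac{(k+1)^2}4\Bigr\rfloor-\sum_{\substack{1\le k<n\\ n-k\ \mathrm{even}}}\binom k2=-\frac{n^3}{24}+O(n^2).$$
\end{lemma}

\begin{proof}
{\bf a)} In row $4$, move the second particle to the first and the third to the fourth. Each crosses one particle of row $3$ and one of row $5$. This gives $4$ crossings and $2$ pairs. Then, in row $3$, move the first and the third particles to the second. In row $5$, move the second and the fourth particles to the third. Each of these four particles crosses one particle of row $2$ or $6$ and none of row $4$. This gives $4$ more crossings and $6$ more pairs. So $\kappa=8-8=0$.

{\bf b)} Row $k$ occupies the points $(k-1)/2,\dots,-(k-1)/2$. First treat the rows with $n-k$ odd. Move the upper $\lceil k/2\rceil$ particles to $(k+1)/2$ and the others to $-(k+1)/2$, beginning with the outermost ones. The $i$-th particle from either end makes $2i-1$ crossings. So a group of $a$ particles contributes $a^2-\binom a2$, and the row contributes $\lfloor(k+1)^2/4\rfloor$. Now let $n-k$ be even and $k<n$. The adjacent rows occupy only the points $\pm k/2$ and $\pm(k+2)/2$. So we can gather all the particles of row $k$ at $(k-1)/2$, one after another, without crossings.
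\end{proof}

\begin{lemma}\label{psi}
Suppose that $\Lambda^0$ admits a collision of index $\kappa$. Let $\Lambda$ be strict, let $r\ge1$, and put $\Lambda'=\Lambda^0+pr\Lambda$. For every sufficiently large prime $p$ there is $\Psi\in U_\ZZ$ such that
$$\ord_p\lc_{\Lambda'}(\Psi G_{\Lambda'})=\kappa,\qquad \Psi G_{\Lambda^0}(a)\equiv0\pmod p.$$
\end{lemma}

\begin{proof}
{\bf 1.} Let $C_0=\Lambda^0,C_1,\dots,C_J$ be the arrays $(m_{i,k})$ through which the collision passes. For large $p$ all the arrays $\Lambda_j=C_j+pr\Lambda$ are diagrams, because $\Lambda$ is strict. Say that a diagram has \emph{type} $j$ if, in each row, the multiset of its numbers $l_{i,k}$ modulo $p$ is the same as for $C_j$. Let $\Pi_j$ be the projector onto the base vectors of type $j$. Let $X_j$ be $E_{k,k+1}$ or $E_{k+1,k}$, according as the $j$-th step raises or lowers a particle of row $k$. Let $Y_j$ be the other of these two operators. Put
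$$\Psi_\infty=\Pi_0Y_1\,\Pi_1Y_2\cdots\Pi_{J-1}Y_J\;\Pi_JX_J\cdots\Pi_1X_1 .$$

It suffices to prove both assertions for $\Psi_\infty$. Indeed, let $c$ run over the coefficients of the Capelli determinants of $\gl_1,\dots,\gl_n$, and let $c(C_j)$ be the corresponding coefficient of $\prod_i(u+l_{i,k})$ for $C_j$. On each $V_\lambda$ the matrices of the elements
$$\prod_c\Bigl(1-\bigl(c-c(C_j)\bigr)^{(p-1)p^e}\Bigr)\in U_\ZZ$$
converge $p$-adically to $\Pi_j$ as $e\to\infty$. Both assertions are $p$-adically open conditions, so we may use these elements, with $e$ large, in place of the $\Pi_j$.

For large $p$, no diagram with the same top row as $\Lambda^0$ has two congruent numbers $l_{i,k}$ in one row. So $\Pi_J$ vanishes on this module, and $\Psi_\infty G_{\Lambda^0}=0$.

{\bf 2.} We compute the coefficient of $G_{\Lambda'}$ in $\Psi_\infty G_{\Lambda'}$. Before the $j$-th step the moving particle is alone at its point. For large $p$ it is therefore the only particle of its row with its residue. Hence $\Lambda_j$ is the only diagram of type $j$ that $X_j$ can reach from $\Lambda_{j-1}$. It is also the only diagram of type $j$ from which $Y_j$ can reach $\Lambda_{j-1}$. So the coefficient is the product of the numbers \eqref{edge} over the pairs $(\Lambda_{j-1},\Lambda_j)$.

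Each linear factor has the form $\epsilon+pr\eta$. Here $\epsilon$ is the same factor computed for $(C_{j-1},C_j)$, and $\eta$ is the difference of two entries of $\Lambda$ from the same row or from adjacent rows. Since $\Lambda$ is strict, $\eta\ne0$. So for large $p$ the factor has order $1$ if $\epsilon=0$, and order $0$ otherwise. In the numerator, $\epsilon=0$ means a crossing. In the denominator, it means that the moving particle arrives at another particle of its row. Particles that have met never move again, so every final pair is counted once. Thus the coefficient has order $\kappa$.

{\bf 3.} Let $G_{\Lambda''}$ be another base vector occurring in $\Psi_\infty G_{\Lambda'}$. Then $\Lambda''$ has type $0$, and its entries differ from those of $\Lambda'$ by at most $2J$. So for large $p$ the numbers $l_{i,k}$ of $\Lambda''-pr\Lambda$ are, in each row, a permutation of those of $\Lambda^0$. The latter decrease strictly in $i$. Hence each row of $\Lambda''$ has the same sum as the corresponding row of $\Lambda'$ and is lexicographically at most this row. By Lemma \ref{lead}, $\lc_{\Lambda'}(\Psi_\infty G_{\Lambda'})$ equals the coefficient found in Step 2.
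\end{proof}

\subsection{A congruence for $\Gamma$-series}

Congruences with complex coefficients are understood as follows. Take a finitely generated ring $\mathcal O\subset\CC$ containing the coefficients of the given polynomials, and put $\mathcal O_p=\mathcal O\otimes\ZZ_{(p)}$. We write $F\equiv F'$ if both sides lie in $\mathcal O_p[g]$ and their difference lies in $p\,\mathcal O_p[g]$. Only finitely many primes are invertible in $\mathcal O$. So for large $p$ we have $\mathcal O_p/p\,\mathcal O_p\ne0$ and $\mathcal O_p\cap\mathbb Q=\ZZ_{(p)}$. Before choosing $p$ we may enlarge $\mathcal O$ so that finitely many given non-zero numbers become units.

We need the theorem of Duistermaat and van der Kallen \cite{DK}: \emph{if the Newton polytope of a complex Laurent polynomial in several variables contains the origin, then some positive power of this polynomial has a non-zero constant term.}

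\begin{lemma}\label{lucas}
Let $f,Q$ be Laurent polynomials in $u$ over $\CC[g]$, with the exponents of $f$ in an open half-space as in Section \ref{gam}. Let $\beta$ be an integer vector, and suppose that $F_m=[u^{m\beta}]Qe^f\ne0$ for all $m\ge0$. Then there are $w\in\mathbb Q_{\ge0}$ and polynomials $H_r\in\CC[g]$, defined for $r\ge1$ with $rw\in\ZZ$, with the following properties.

{\bf a)} For each such $r$ and all large primes $p$, one has $(-p)^{rw}F_{pr}\equiv F_0H_r^p$.

{\bf b)} Every positive integer has a multiple $r$ with $H_r\ne0$.
\end{lemma}

\begin{proof}
Write $f=\sum z_ju^{b_j}$ with distinct $b_j$ and $z_j\ne0$, and let $M$ have the columns $b_j$. Write $Q=\sum Q_cu^c$. Since all $F_m\ne0$, the vectors $m\beta$ stay at a bounded distance from the cone spanned by the $b_j$. So $\beta$ lies in this cone. Put
$$w=\max\{|x|:\ x\in\mathbb R^N_{\ge0},\ Mx=\beta\}.$$
By duality in linear programming there is a rational linear form $h$ with $h(b_j)\ge1$ and $h(\beta)=w$. Let $f_0$ be the sum of the terms of $f$ with $h(b_j)=1$, and put
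$$H_r=[u^{r\beta}]e^{f_0}=[u^{r\beta}]f_0^{rw}/(rw)!\,.$$

{\bf a)} The terms of $F_{pr}$ are $Q_cz^x/x!$ with $c+Mx=pr\beta$. Write $x=x'+px''$ with $0\le x'_j<p$, and put $\delta=r\beta-Mx''$. Then
$$c+Mx'=p\delta,\qquad p\,h(\delta)\ge h(c)+|x'|,\qquad |x''|\le rw-h(\delta).$$
The values of $h$ on integer vectors have a bounded denominator. So $h(\delta)\ge0$ for large $p$, and $|x''|\le rw<p$. By Wilson's theorem, $x!/(-p)^{|x''|}\equiv x'!\,x''!\pmod p$. Hence $(-p)^{rw}/x!$ is $p$-integral, and it vanishes modulo $p$ unless $|x''|=rw$.

If $|x''|=rw$, then $h(\delta)=0$ and $x''$ involves only terms of $f_0$. Moreover $|x'|\le-h(c)$ is bounded, so $\delta=0$ for large $p$. The surviving terms are thus indexed by independent solutions of $c+Mx'=0$ and of $Mx''=r\beta$, the latter involving only terms of $f_0$. Their sum is congruent to $F_0\sum z^{px''}/x''!\equiv F_0H_r^p$.

{\bf b)} A vector $x$ at which the maximum is attained involves only terms of $f_0$. So for every $r$ with $rw\in\ZZ$, the Newton polytope of $u^{-r\beta}f_0^{rw}$ contains the origin. Choose a point $g$ at which no $z_j$ vanishes and apply the theorem of Duistermaat and van der Kallen.
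\end{proof}

\subsection{Non-existence of a $\Gamma$-series}

\begin{theorem}\label{no}
Let $n\ge6$, let $\Lambda^0$ be any diagram and let $\Lambda$ be strict. There are no matrix $M$, arguments $z_j\in\CC[g]$, polynomial $\omega$ and integer vectors $\beta_0,\beta$ such that
$$\mathcal F^\omega_{\beta_0+m\beta}(z)\doteq G_{\Lambda^0+m\Lambda}(a)\qquad\text{for all }m\ge0.$$
\end{theorem}

\begin{proof}
Suppose that $F_m=\mathcal F^\omega_{\beta_0+m\beta}(z)$ equals $c_mG_{\Lambda^0+m\Lambda}(a)$ with $c_m\ne0$.

{\bf 1.} By \eqref{wt}, with $u^{-\beta_0}$ absorbed into $Q$, Lemma \ref{lucas} applies to $F_m$. It gives $w$ and $H_r$. By Lemma \ref{lead}, $c_m=\lc_{\Lambda^0+m\Lambda}(F_m)$. Restrict $f$ and $Q$ to unitriangular matrices and add the entries $g_{ij}$, $i<j$, to the variables $u$. The exponents $d_{i,k}$ are affine in $m$, so Lemma \ref{lucas} also applies to the numbers $c_m$. It gives $w'$ and numbers $H'_r$. Below, $r$ is always such that $rw$ and $rw'$ are integers.

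{\bf 2.} We show that $w\le w'$. Take $r$ with $H_r\ne0$. Fix a monomial order and make the leading coefficients of $F_0$ and $H_r$ units of $\mathcal O$. For large $p$ we have $F_0H_r^p\not\equiv0$, so $p^{rw-1}F_{pr}\notin\mathcal O_p[g]$. On the other hand $p^{rw'}c_{pr}\in\mathcal O_p$, and Corollary \ref{bounded} gives $p^{rw'+n^3}F_{pr}\in\mathcal O_p[g]$. Thus $rw\le rw'+n^3$. Since $r$ can be arbitrarily large, $w\le w'$.

{\bf 3.} Now take $r$ with $H'_r\ne0$, and make $c_0$ and $H'_r$ units of $\mathcal O$. Let $p$ be large. Put $\Lambda'=\Lambda^0+pr\Lambda$ and $c=(-p)^{rw'}c_{pr}$. Then $c\equiv c_0(H'_r)^p$ is a unit modulo $p$, and
$$c\,G_{\Lambda'}=(-p)^{rw'}F_{pr}\equiv c_0\,G_{\Lambda^0}H^p,$$
where $H=H_r$ if $w=w'$ and $H=0$ otherwise. Take the operator $\Psi$ of Lemma \ref{psi} for a collision of index $0$, which exists by Lemma \ref{exist}. It is an integer polynomial in derivations of $\ZZ[g]$, so modulo $p$ it commutes with multiplication by $H^p$. Therefore
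$$c\,\Psi G_{\Lambda'}\equiv c_0H^p\,\Psi G_{\Lambda^0}\equiv0 .$$
But $\lc_{\Lambda'}(\Psi G_{\Lambda'})$ is a unit of $\ZZ_{(p)}$. This is a contradiction.
\end{proof}

Since $\Lambda^0$ is arbitrary, the theorem also excludes formulas that hold only for large $m$. Likewise it excludes formulas that use different series on finitely many convex regions of diagrams, since a ray eventually stays in one region.

\begin{theorem}\label{iff}
The functions $G_\Lambda(a)$ on $GL_n$ are given by a $\Gamma$-series if and only if $n\le5$. The solutions $G_\Lambda(A)$ of the A-GKZ system are given by a $\Gamma$-series if and only if $n\le4$.
\end{theorem}

\begin{proof}
Existence is Theorem \ref{yes}. Non-existence for functions follows from Theorem \ref{no}. A $\Gamma$-series for the $G_\Lambda(A)$ with $n\ge5$ would give, by Lemma \ref{pol}, a $\Gamma$-series for the functions on $GL_{n+1}$.
\end{proof}

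\section{The denominators in Theorem \ref{main}}\label{den}

By Theorem \ref{no}, for $n\ge6$ the linear denominators cannot be dropped or replaced by a polynomial weight. We now estimate how many of them are needed.

\begin{definition}
Let $D(n)$ be the least $D$ for which there is an identity, valid for all diagrams,
$$G_\Lambda(a)=C_\Lambda\sum_{x\in\ZZ^N_{\ge0},\ Mx=\beta(\Lambda)}\frac{z^x}{x!\,\ell_1(x,\Lambda)\cdots\ell_D(x,\Lambda)}.$$
Here $M,z,\beta$ are as in Definition \ref{one}, and the series is homogeneous. The $\ell_j$ are affine forms with integer coefficients that do not vanish in the range of summation. The number $C_\Lambda$ is a quotient of products of factorials of fixed integer affine forms in $\Lambda$ that are non-negative on all diagrams.
\end{definition}

\begin{theorem}\label{cubic}
Let $n\ge4$ and let $\Lambda$ be strict. For all large primes $p$, some coefficient of $G_{p\Lambda}(a)\in\mathbb Q[g]$ has $p$-adic order at most $\kappa_n$. Moreover,
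$$\frac{n^3}{24}-O(n^2)\le-\kappa_n\le D(n)\le\binom{n-1}3 .$$
\end{theorem}

\begin{proof}
Apply Lemma \ref{psi} with $\Lambda^0=0$, $r=1$ and the collision of Lemma \ref{exist} b). The number $\lc_{p\Lambda}(\Psi G_{p\Lambda})$ has order $\kappa_n$ and is an integer combination of the coefficients of $G_{p\Lambda}(a)$. This proves the first claim. The upper bound for $D(n)$ is Corollary \ref{fun}.

For the lower bound, consider an identity with $D$ factors on the diagrams $m\Lambda$. By homogeneity $|x|=h_0+mh$ in the range of summation, with integers $h_0,h\ge0$. Write $C_{m\Lambda}=\prod_j(\alpha_jm+\gamma_j)!^{\,\epsilon_j}$ with $\alpha_j,\gamma_j\ge0$ and $\epsilon_j=\pm1$, and put $\alpha=\sum\epsilon_j\alpha_j$. Let $B$ be the sum of the absolute values of all coefficients of all the $z_j$. Since $|\ell_j|\ge1$,
$$1=\lc_{m\Lambda}(G_{m\Lambda})\le C_{m\Lambda}\,\frac{B^{h_0+mh}}{(h_0+mh)!}.$$
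Stirling's formula gives $\alpha\ge h$.

Now let $m=p$ be a large prime. Then $\ord_pC_{p\Lambda}=\alpha$ and $\ord_px!\le\ord_p|x|!=h$. Also $\ord_p\ell_j\le1$, because $\ell_j$ is a non-zero integer of size $O(p)$. So the coefficients of $p^DG_{p\Lambda}(a)$ lie in $\mathcal O_p\cap\mathbb Q=\ZZ_{(p)}$. By the first claim, $D\ge-\kappa_n$.
\end{proof}

\end{document}
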